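\documentclass[leqno]{report}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Zp}{\mathbb Z_{(p)}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\sE}{\mathsf E}
\newcommand{\sM}{\mathsf M}
\newcommand{\sC}{\mathsf C}
\newcommand{\sD}{\mathsf D}
\DeclareMathOperator{\im}{im}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{fact}[equation]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\title{FARRELL COHOMOLOGY OF $AUT(F_n)$\\ IN $p$-RANK TWO AND HIGHER}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
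\maketitle

\begin{abstract}
Let $p$ be an odd prime. Jensen expressed the Farrell cohomology $\hat H^*(Aut(F_n);\Zp)$ through moduli spaces of smaller graphs when $n=2(p-1)$, the first value of $n$ for which the $p$-rank is two. We do this in all degrees for every $n$ of $p$-rank two. For every $n<p(p-1)$, that is, for all $p$-ranks less than $p$, we give formulas in all negative degrees and in all degrees above an explicit bound. For arbitrary $n$ we find the leading term of the mod $p$ Betti numbers. Our results also correct two lines of Jensen's table in negative degrees.
\end{abstract}

\chapter*{Preface}

Fix an odd prime $p$ and a free group $F_n$ of rank $n$. The Farrell cohomology $\hat H^*(Aut(F_n);\Zp)$ agrees with ordinary cohomology above degree $2n-2$, and it is controlled by the graphs of rank $n$ that have a symmetry of order $p$. The difficulty of calculating it grows with the $p$-rank of $Aut(F_n)$, which is $\lfloor n/(p-1)\rfloor$.

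The calculations of Glover and Mislin \cite{GM} and of Chen \cite{C} are in $p$-rank one. Jensen \cite{J1,J2} gave a formula for all of $p$-rank one, and his main theorem treats $n=2(p-1)$. His answer involves the cohomology of certain moduli spaces of graphs of smaller rank. Glover and Henn \cite{GH} obtained a similar result for $Out(F_{2(p-1)})$ above the virtual cohomological dimension. More recently Andrew and Patchkoria \cite{AP} studied the Farrell--Tate $K$-theory of $Out(F_n)$, which is rational and involves only cyclic subgroups. We know of no calculation of the Farrell cohomology with $n>2(p-1)$.

Throughout the paper,
\[
G=Aut(F_n),\qquad n=r(p-1)+m\quad(r\ge1,\ 0\le m\le p-2),\qquad q=2(p-1).
\]
Coefficients that are not shown are $\Z/p$, the letter $R$ stands for either $\Zp$ or $\Z/p$, and $k(\Z/p)$ is a sum of $k$ copies of $\Z/p$. We put $V_k=(\Z/p)^k$ and $W_k=\F_p^\times\wr\Sigma_k$.

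Consider based graphs of rank $n$ with a faithful action of $V_k$ in which the $k$ factors move disjoint sets of edges. Their moduli space is a finite complex $Y_k$, and those with further $p$-symmetry form a subcomplex $Y_k'$. Each component of $Y_k$ is the quotient of a contractible complex by a group $\Lambda=C_G(V_k)/V_k$ of $p$-rank at most $r-k$. Let $\mathcal Y_k$ be the disjoint union of the spaces $B\Lambda$. Precise definitions are in Chapter \ref{ch:cent}. Finally let $St_k=\tilde H^{k-2}(\mathcal P_k;\Z)$, where $\mathcal P_k$ is the poset of proper nonzero subspaces of $V_k$ that are cut out by equations of the forms $z_i=0$ and $z_i=az_j$.

\begin{main}\label{A}
Suppose $n<p(p-1)$.
\begin{enumerate}
\item For every $t<0$,
\[
\hat H^t(Aut(F_n);R)\cong\bigoplus_{k=1}^r\ \bigoplus_{j\ge0}\Bigl[\hat H^{t-j}(V_k;R)\otimes H^j(Y_k,Y_k')\Bigr]^{W_k}.
\]
\item For every $t\ge4rn^2$ there is an exact sequence of $\F_p$-vector spaces
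\[
0\to\hat H^t(Aut(F_n);R)\to M_1^t\to\cdots\to M_r^t\to0,
\]
where $M_k^t=[St_k\otimes H^t(BV_k\times\mathcal Y_k;R)]^{W_k}$.
\end{enumerate}
\end{main}

The condition $n<p(p-1)$ holds exactly when all finite $p$-subgroups of $G$ are abelian.

In $p$-rank two we can say more. Let $\sE_k(g)$ be the nerve of the category of based graphs of rank $g$ with $k$ numbered edges that may not be collapsed (Definition \ref{defE}). Its components are classifying spaces of finite extensions of products of the groups $(F_a)^s\rtimes Aut(F_a)$ with $a\le g$. Let $\cH=H^*(\sE_2(m))=\cH_+\oplus\cH_-$, decomposed under the exchange of the two edges. Put
\[
A=H^*(\Sigma_p)\ \subset\ \hat A=\hat H^*(\Sigma_p)\ \subset\ \hat H^*(D_{2p}),
\]
and for $a,b\in A$ put $\{a,b\}=\beta(a)b-(-1)^{|a|}a\beta(b)$, where $\beta$ is the Bockstein. Definition \ref{defB} gives finite dimensional graded spaces $\cB,\cT,\cO$ and maps
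\[
\partial:A\otimes\cH\to\cB,\qquad\tau:\cH\to\cT,\qquad\kappa:\cH\to\cO.
\]
They involve only the ordinary cohomology of groups of the same kind, with $a\le m+p-1$ for $\cB$ and $a\le m$ for $\cT$ and $\cO$. Set
\[
\Pi=[\hat H^*(\Sigma_p\times\Sigma_p)\otimes\cH]^{\Sigma_2},\qquad
\cL=(\hat A\otimes\cB)\oplus(\hat A\otimes\cT)\oplus(\hat H^*(D_{2p})\otimes\cO).
\]
Let $\delta^t:\Pi^t\to\cL^{t+1}$ be the restriction of the map that kills $\hat H^{<0}(\Sigma_p\times\Sigma_p)\otimes\cH$ and is given on $A\otimes A\otimes\cH$ by
\[
\delta(a\otimes b\otimes h)=\bigl(a\otimes\partial(b\otimes h),\ ab\otimes\tau h,\ \{a,b\}\otimes\kappa h\bigr).
\]
For $s\ne0$ define
\[
(\pi_s^+,\pi_s^-)=\begin{cases}
(\lfloor k/2\rfloor+1,\ \lceil k/2\rceil)&|s|=kq,\\
(\lfloor(k-1)/2\rfloor,\ \lfloor k/2\rfloor)&|s|=kq-1,\\
(0,0)&\text{otherwise,}
\end{cases}
\]
and let
\begin{align*}
f(t)&=\sum_{j,\pm}\pi^\pm_{t-j}\dim\cH^j_\pm+\sum_{j\equiv t\ (q)}\dim(\cB\oplus\cT)^j+\sum_{j\equiv t\ (4)}\dim\cO^j,\\
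\rho(t)&=\sum_{j\equiv t\ (q)}\dim(\im\partial\oplus\im\tau\oplus\im\kappa)^j.
\end{align*}

\begin{main}\label{B}
Suppose $2p-2\le n\le3p-4$. For every integer $t$,
\[
\hat H^t(Aut(F_n);\Z/p)\cong\ker\delta^t\oplus\operatorname{coker}\delta^{t-1}.
\]
Moreover,
\[
\hat H^t(Aut(F_n);\Zp)\cong\begin{cases}
f(t)\,(\Z/p)&t<0,\\
\bigl(f(t)-\rho(t)-\rho(t+1)\bigr)(\Z/p)&t\ge10(p-1).
\end{cases}
\]
\end{main}

Remark \ref{integral} obtains the groups with $\Zp$ coefficients in the remaining degrees from $\delta$. The next result has no restriction on the $p$-rank.

\begin{main}\label{C}
For every $n\ge p-1$, as $t\to\infty$,
\[
\dim\hat H^t(Aut(F_n);\Z/p)=\frac{(t/q)^{r-1}}{r!\,(r-1)!}\sum_{j-i\equiv t\ (q)}\binom ri\dim H^j(\sE_r(m))+O(t^{r-2}).
\]
If $n=r(p-1)$, the sum equals $(r+1)^{r-1}\sum_{i\equiv-t\ (q)}\binom ri$.
\end{main}

Thus the ratio $3/2$ in Jensen's theorem is the case $r=2$ of $(r+1)^{r-1}/r!$.

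For $n=2(p-1)$ we recover Jensen's table with two changes. In the notation of \cite{J1}, let $b_j$ be the dimension of $H^j(Q_p^\omega)\oplus\bigoplus_{i=0}^{p-1}H^j(\tilde Q_i\times Q_{p-1-i})$.

\begin{maincor}\label{D}
For $n=2(p-1)$, with $k$ running over the positive integers,
\[
\hat H^t(Aut(F_n);\Zp)\cong\begin{cases}
\Z/p^2\oplus p(\Z/p)&t=0,\\
(p-1+\lfloor3k/2\rfloor)(\Z/p)&t=kn,\\
(p+1+\lfloor3k/2\rfloor)(\Z/p)&t=-kn,\\
\Z/p&t=1,\\
0&t=kn+1,\\
(2+\lfloor3(k-1)/2\rfloor)(\Z/p)&t=-kn+1,\\
(b_{n-1}+\lfloor3(k-1)/2\rfloor)(\Z/p)&t=kn-1,\\
b_{n-1}(\Z/p)&t\equiv-1\ (n),\ t<0,\\
b_j(\Z/p)&t\equiv j\ (n),\ 2\le j\le n-2.
\end{cases}
\]
\end{maincor}

The term $\lfloor3(k-1)/2\rfloor$ differs from \cite{J1} but already appears in \cite{J2}. In degrees $-kn$ and $-kn+1$ we have two more summands than \cite{J2}. They are present because restriction from $(\Z/p)^2$ to $\Z/p$ is zero in negative degrees.

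As in Jensen's theorem, the Betti numbers of the moduli spaces are inputs, and we do not calculate them in general. For $r\ge3$ we have no formula when $0\le t<4rn^2$. For $n\ge p(p-1)$ we obtain only Theorem \ref{C}.

Several ideas come from elsewhere. The splitting in Theorem \ref{A}(1) is a Farrell cohomology version of results on the orbit filtration by Duflot \cite{D} and by Allday, Franz and Puppe \cite{AFP}. The sequence in Theorem \ref{A}(2) is modelled on Webb's for finite groups \cite{W}. That such sequences become exact in high degrees goes back to Henn \cite{He}; what we add is the form of the terms and the bound. The general principle behind Theorem \ref{C} is the degree formula of Lynn and of Blumstein and Duflot \cite{BD}. When $n=2p-1$, the classes coming from $\cO$ are the ones Jensen found in \cite[Part IV]{J1}.

\part{Cohomological calculations for $n<p(p-1)$}

\chapter{The spine of auter space and equivariant cohomology}

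Let $X$ be the spine of auter space \cite{H,HV}. It is the realization of the poset of marked, connected, based graphs of rank $n$, ordered by forest collapse, in which every vertex other than the basepoint has valence at least three. We allow separating edges, so $\dim X=2n-1$. Collapsing them is an equivariant deformation retraction onto the smaller spine that is often used. The quotient $X/G$ is finite, and the stabilizer of a vertex is the group of based automorphisms of its graph.

\begin{fact}[{\cite[Part III]{J1}}, following \cite{KV}]\label{contr}
For every finite subgroup $K\le G$, the fixed set $X^K$ is contractible.
\end{fact}

We use equivariant Farrell cohomology as in \cite[Chapter X]{B}. For a pair $(Z,Z')$ of proper cocompact $G$-complexes there is a spectral sequence
\begin{equation}\label{ss}
E_1^{j,s}=\prod_\sigma\hat H^s(G_\sigma;R)\ \Rightarrow\ \hat H_G^{j+s}(Z,Z';R),
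\end{equation}
with one factor for each orbit of $j$-cells outside $Z'$. This spectral sequence and the long exact sequences are linear over $H^*(G;\Z)$.

Let $X_{\ge k}$ be the subcomplex of points whose stabilizer has $p$-rank at least $k$. By \eqref{ss}, $\hat H^*(G;R)=\hat H_G^*(X_{\ge1};R)$.

\begin{fact}[Swan \cite{Sw}]\label{swan}
If a finite group $K$ has an abelian Sylow $p$-subgroup $P$, then restriction from $K$ to $N_K(P)$ is an isomorphism in ordinary and in Tate cohomology with coefficients $R$.
\end{fact}

We identify a category with its nerve. We also use the standard fact that comparable equivariant maps of posets are equivariantly homotopic.

\chapter{Finite $p$-subgroups of $Aut(F_n)$}

Since $p$ is odd, a $p$-group acts on a graph without inverting edges.

\begin{lemma}\label{edges}
Let a finite $p$-subgroup $P\le G$ fix a graph $\Gamma\in X$. Then $\Gamma$ collapses equivariantly to a graph $\Gamma'$ with at most $np/(p-1)$ edges. If $\Gamma$ has an orbit of at least $p^2$ edges, then so does $\Gamma'$.
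\end{lemma}

\begin{proof}
Collapse orbits of edges that are forests until none remain, and call the result $\Gamma'$. Suppose one of the collapsed orbits has at least $p^2$ edges. Let $v$ be a leaf of that forest, on the edge $e$. Then $P_v=P_e$, so $v$ is not the basepoint. Hence another edge meets $v$. It survives the collapse and its stabilizer lies in $P_v$. This proves the second statement.

Choose a maximal tree of $\Gamma'/P$. To each orbit $Pv$ of vertices other than the basepoint, assign the orbit $Pe$ of the tree edge that leads from it toward the basepoint, with $e$ meeting $v$. If $P_e=P_v$, then $Pe$ is a disjoint union of stars, which is excluded. So $|Pv|\le|Pe|/p$. If $\Gamma'$ has $c$ edges, it therefore has at most $1+c/p$ vertices, and $n\ge c-c/p$.
\end{proof}

Call $P$ \emph{tame} if every orbit in every graph of $X^P$ has size $1$ or $p$. A tame group acts faithfully on the edges, so it is elementary abelian.

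\begin{prop}\label{tame}
If $n<p(p-1)$, every finite $p$-subgroup is tame. For every $n$, the $p$-rank of $G$ is $r$, and every elementary abelian subgroup of rank $r$ is tame.
\end{prop}

\begin{proof}
The first statement follows from Lemma \ref{edges}. Let $E$ be elementary abelian, and let its nontrivial edge orbits in $\Gamma'$ have sizes $p^{j_i}$. Then
\[
\operatorname{rank}E\le\sum j_i\le\sum p^{j_i-1}\le r.
\]
Equality forces every $j_i=1$, and then $E$ is tame by Lemma \ref{edges}. Rank $r$ is attained on the wedge of $m$ loops and $r$ graphs that each consist of $p$ parallel edges.
\end{proof}

When $r\ge p$, the same graph carries an action of the nonabelian group $\Z/p\wr\Z/p$.

Let $E$ be tame and $\Gamma\in X^E$. Let $H_1,\dots,H_k$ be the subgroups of index $p$ that occur as stabilizers, and let $U_i\subset\Gamma$ be the set of points with stabilizer $H_i$. An edge that meets a vertex of $U_i$ lies in $U_i$. So $\Gamma-\Gamma^E$ is the disjoint union of the open sets $U_i$.

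The \emph{weight} $e_i$ is the number of edges of $U_i/E$ minus its number of vertices. It is positive, because these vertices have valence at least three. By the cellular chain complex, $e_i$ is the multiplicity in $H_1(F_n;\mathbb C)$ of each of the $p-1$ characters with kernel $H_i$, and no other nontrivial character occurs. Hence the $H_i$ and $e_i$ do not depend on $\Gamma$, and
\begin{equation}\label{weights}
\operatorname{rank}E\le k\le e_1+\cdots+e_k\le r.
\end{equation}

\begin{defn}
A tame subgroup $E$ is \emph{split} if its rank is $k$. A \emph{frame} of rank $k$ is an isomorphism $\alpha$ from $V_k$ to a split subgroup that carries the coordinate hyperplanes to the $H_i$.
\end{defn}

The group $W_k$ acts simply transitively on the frames with a given image. By \eqref{weights}, a subgroup of rank $r$ is split and all its weights are $1$.

\begin{lemma}\label{closure}
Suppose $n<p(p-1)$. Every finite $p$-subgroup $E$ lies in a split subgroup $\bar E$ with $X^{\bar E}=X^E$. The operation $E\mapsto\bar E$ preserves inclusions, commutes with conjugation and fixes split subgroups. The proper nontrivial split subgroups of the image of a frame form the poset $\mathcal P_k$.
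\end{lemma}

\begin{proof}
Let $\bar E=\prod E/H_i$ act on $\Gamma$, with the $i$th factor acting on $U_i$ and fixing everything else. This is a split subgroup of $G$ containing $E$. It has the same orbits on $\Gamma$ as $E$, so the construction is compatible with collapsing $E$-invariant forests. Since $X^E$ is connected, $\bar E$ is independent of $\Gamma$, and it fixes $X^E$.

If $E\le E'$, each $U_i$ is a union of some of the corresponding sets for $E'$, so $\bar E\le\bar E'$. Finally, $E\le V_k$ is split exactly when the nonzero restrictions to $E$ of the coordinate functions, taken up to scalars, are linearly independent. This describes $\mathcal P_k$.
\end{proof}

In particular, when $n<p(p-1)$, the Sylow $p$-subgroups of all stabilizers in $X$ are split.

\chapter{The centralizers and their fixed point sets}\label{ch:cent}

We first simplify the fixed point sets by removing some inessential edges, in the manner of \cite{KV}. For tame $E$ and $\Gamma\in X^E$, let $\gamma$ be the based graph obtained from $\Gamma/E$ by identifying all of $\Gamma^E$ to one point. It has rank $\sum e_i$. Call an orbit of edges a \emph{stem} if it lies over a separating edge of $\gamma$.

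\begin{lemma}\label{stems}
An invariant set of edges of $\Gamma$ is a forest if and only if its fixed edges form a forest in $\Gamma^E$ and its other edges map to a forest in $\gamma$. Collapsing all stems is an $N_G(E)$-equivariant deformation retraction of $X^E$ onto the subcomplex of graphs without stems.
\end{lemma}

\begin{proof}
The preimage of an embedded circle of $\gamma$ is either a covering of a circle or a union of $p$ paths with the same two ends. In both cases it contains a cycle. The preimage of a forest of $\gamma$ is a forest in $\Gamma/\Gamma^E$. This gives the first statement.

The separating edges of $\gamma$ can be added to any forest, and collapsing a forest does not change which of the other edges separate. So collapsing the stems is an equivariant poset retraction that lies below the identity.
\end{proof}

\begin{defn}\label{defE}
An object of $\sE_k(g)$ is a connected based graph of rank $g$ with $k$ distinct, numbered, unoriented edges. Each vertex that is neither the basepoint nor an end of a numbered edge has valence at least three. A morphism collapses a forest of unnumbered edges and then applies an isomorphism that preserves the basepoint and the numbers.
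\end{defn}

Orienting and then deleting the numbered edges leaves a union of graphs with labelled points. Together with \cite{H}, this gives the description of $\sE_k(g)$ in the Preface.

Let $Z_k=\coprod_\alpha X^\alpha$, the union over all frames of rank $k$ of the fixed sets of their images. It has commuting actions of $G$ and $W_k$. By Fact \ref{contr}, its homotopy orbit space under $G$ is $\coprod BC_G(\alpha)$, with one term for each conjugacy class of frames. Forgetting markings identifies this space with the category of unmarked graphs with such a $V_k$-action, and equivariant collapses.

\begin{lemma}\label{thick}
Suppose $n<p(p-1)$ or $k=r$. The part of $\coprod BC_G(\alpha)$ in which all $k$ weights are $1$ is equivalent to $BV_k\times\sE_k(n-k(p-1))$. Here $W_k$ acts in the usual way on $V_k$ and through $\Sigma_k$ on the second factor.
\end{lemma}

\begin{proof}
Restrict to graphs without stems. Then $\gamma$ is a wedge of $k$ graphs of rank one without separating edges, so it is a rose. Thus $U_i$ consists of $p$ parallel edges, and it is the product of an edge with a free transitive $\Z/p$-set. Such a graph, or a morphism between two of them, is determined by its quotient in $\sE_k$ and by these $k$ sets. Conversely all such data occur.
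\end{proof}

\emph{For the rest of Part I we assume $n<p(p-1)$.} Then $r<p$, so the order of $W_k$ is prime to $p$ for $k\le r$. Fix an odd prime $\ell$ that is a primitive root modulo $p^2$.

\begin{lemma}\label{det}
If $E$ is split, then $C_G(E)=E\times\Lambda$ for a subgroup $\Lambda$ that is normal in $N_G(E)$.
\end{lemma}

\begin{proof}
We have $\F_\ell[E/H_i]=\F_\ell\times\mathbb K_i$, where $\mathbb K_i$ is a field with $\ell^{p-1}$ elements. The Sylow $p$-subgroup of $\mathbb K_i^\times$ is $E/H_i$. The corresponding summand of $H_1(F_n;\F_\ell)$ has dimension $e_i$ over $\mathbb K_i$, and $C_G(E)$ acts linearly on it. The $p$-parts of the determinants define a homomorphism $C_G(E)\to\prod E/H_i=E$. On $E$ it multiplies the $i$th coordinate by $e_i$, and $0<e_i<p$. Let $\Lambda$ be its kernel.
\end{proof}

This decomposition agrees with that of Lemma \ref{thick}, since loops in $\sE_k$ have determinants $\pm1$.

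Let $Z_k'\subset Z_k$ be the preimage of $X_{\ge k+1}$, and put
\[
(Y_k,Y_k')=(Z_k/G,\,Z_k'/G),\qquad\mathcal Y_k=\coprod B\Lambda,
\]
with one $\Lambda$ for each conjugacy class of frames. A vertex of $Y_k$ can be recorded by the smaller graph $\Gamma/E$, of rank $n-(p-1)\sum e_i$, together with the open sets $U_i/E$ and a principal $\Z/p$-covering of each.

\begin{prop}\label{strata}
We have $\hat H^*_G(X_{\ge k},X_{\ge k+1};R)\cong\hat H^*_G(Z_k,Z_k';R)^{W_k}$. The spectral sequence \eqref{ss} for $(Z_k,Z_k')$ degenerates at
\[
E_2^{j,s}=H^j\bigl(Y_k,Y_k';\hat H^s(V_k;R)\bigr).
\]
For $R=\Z/p$ the cross product identifies $\hat H^*_G(Z_k,Z'_k)$ with $\hat H^*(V_k)\otimes H^*(Y_k,Y_k')$. Reduction mod $p$ is injective on $\hat H^t_G(Z_k,Z_k';\Zp)$ if $k=1$ or if $E_2^{t,0}=0$.
\end{prop}

\begin{proof}
Consider a cell of $X$ whose stabilizer $K$ has $p$-rank exactly $k$. The fibre of $Z_k/W_k\to X_{\ge k}$ over it is the set of Sylow $p$-subgroups of $K$. Fact \ref{swan} and \eqref{ss} give the first statement.

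Fix a frame with image $E$. The group $E$ acts trivially on $X^E$, and $\Lambda$ acts with stabilizers of order prime to $p$ outside $X_{\ge k+1}$. So the relative chain complex $C$ of $(X^E,X^E\cap X_{\ge k+1})$ is a finite complex of finitely generated projective $R\Lambda$-modules. If $P$ is a complete resolution for $E$, then $P\otimes C$ is a complete resolution of $C$ over $E\times\Lambda$. Hence the equivariant Farrell cohomology is that of
\[
\operatorname{Hom}_E(P,R)\otimes\operatorname{Hom}_\Lambda(C,R).
\]
The first factor is quasi-isomorphic to its cohomology, since $R$ is a principal ideal domain. The second is the cochain complex of the quotient pair. This gives the degeneration and the K\"unneth formula.

Finally, $\hat H^s(V_k;\Zp)\to\hat H^s(V_k;\Z/p)$ is an injection of vector spaces if $s\ne0$ or $k=1$. The last statement follows from this and the degeneration.
\end{proof}

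\chapter{Cohomology of $Aut(F_n)$ in negative degrees}

Let $u_i\in H^2(V_l;\Z)$ be the standard generators, and put $y_i=u_i^{p-1}$.

\begin{lemma}\label{zeta}
For each $k\ge1$ there is a class $\zeta_k\in H^*(G;\Z)$ of positive even degree with the following property. Its restriction along a frame of rank $l$ is zero if $l\le k$, and is a nonzero polynomial in the $u_i$ if $l>k$.
\end{lemma}

\begin{proof}
Let $-s_j$ be the Newton polynomial of degree $j(p-1)$ in the Chern classes of the representation $H_1(F_n;\mathbb C)$. Along a frame, the nonzero Chern roots are the $au_i$ with $a\in\F_p^\times$, each with multiplicity $e_i$. So $s_j$ restricts to $\sum_ie_iy_i^j$.

Put $\zeta_k=\det(s_{a+b-1})_{1\le a,b\le k+1}$. By the Cauchy--Binet formula it restricts to
\[
\sum_{|I|=k+1}\ \prod_{i\in I}e_iy_i\prod_{\substack{i,j\in I\\ i<j}}(y_i-y_j)^2 .
\]
This sum is empty when $l\le k$. When $l>k$, setting all but $k+1$ variables equal to zero leaves one nonzero term.
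\end{proof}

By Tate duality \cite[VI.7]{B}, $\hat H^s(V_l;\Z/p)$ is dual to $\hat H^{-s-1}(V_l;\Z/p)$, and $\hat H^s(V_l;\Z)$ is dual to $\hat H^{-s}(V_l;\Z)$. A nonzero polynomial $\zeta$ in the $u_i$ acts injectively on $H^*(V_l;\Z/p)$ and on its subspace $H^{>0}(V_l;\Z)$. Therefore
\begin{equation}\label{onto}
\zeta:\hat H^{s-|\zeta|}(V_l;R)\to\hat H^s(V_l;R)\quad\text{is onto for all }s<0.
\end{equation}

\begin{proof}[Proof of Theorem \ref{A}(1)]
We show by descending induction on $k\ge1$ that the sequence
\begin{equation}\label{ses}
0\to\hat H^t_G(X_{\ge k},X_{\ge k+1};R)\to\hat H^t_G(X_{\ge k};R)\to\hat H^t_G(X_{\ge k+1};R)\to0
\end{equation}
is exact for all $t<0$. For $k=r$ this is trivial.

By Proposition \ref{strata} and \eqref{onto}, multiplication by $\zeta_k$ maps onto $\hat H^t_G(X_{\ge l},X_{\ge l+1};R)$ whenever $l>k$ and $t<0$. By the inductive hypothesis it also maps onto $\hat H^t_G(X_{\ge k+1};R)$ for $t<0$. So every element of this last group is divisible by every power of $\zeta_k$.

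On the other hand, $\zeta_k$ kills the $E_2$-term of Proposition \ref{strata} for rank $k$. So some power of $\zeta_k$ kills $\hat H^*_G(X_{\ge k},X_{\ge k+1};R)$. The connecting homomorphism commutes with $\zeta_k$, so it vanishes on all classes of negative degree. This proves \eqref{ses}.

Proposition \ref{strata} and \eqref{ses} now show that reduction mod $p$ is injective on $\hat H^t(G;\Zp)$ for $t<0$. Hence this group is killed by $p$, and all the extensions split. Only terms with $s=t-j<0$ occur, and for these $E_2^{j,s}=\hat H^s(V_k;R)\otimes H^j(Y_k,Y_k')$.
\end{proof}

\chapter{The normalizer spectral sequence in high degrees}\label{ch:high}

Let $\mathcal S$ be the poset of nontrivial split subgroups. Put
\[
J_{-1}=X,\qquad J_j=\coprod_{E_0<\cdots<E_j\text{ in }\mathcal S}X^{E_j}\quad(j\ge0).
\]
These are proper cocompact $G$-complexes. Deleting members of a chain gives a cochain complex
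\begin{equation}\label{webb}
0\to H^t_G(J_{-1};R)\to H^t_G(J_0;R)\to\cdots\to H^t_G(J_{r-1};R)\to0.
\end{equation}
It is an augmented row of Brown's normalizer spectral sequence, formed with split subgroups only.

Let $G_0$ be the kernel of $G\to GL_n(\F_\ell)$. It is torsion free, by \cite{BT} and Minkowski's lemma. By the choice of $\ell$, and since $r<p$, the $p$-part of $|GL_n(\F_\ell)|$ is $p^r$. So the image $S$ of a split subgroup $V$ of rank $r$ is a Sylow $p$-subgroup, and its preimage $G_1$ has index prime to $p$ in $G$.

Let $K_j=J_j/G_0$, a finite $S$-complex. By the transfer, \eqref{webb} is a direct summand of the complex $H^t_S(K_\bullet;R)$. Each $H^*_S(K_j)$ is a finitely generated module over $\F_p[u_1,\dots,u_r]\subset H^*(S)$. Let $\mathfrak m=(u_1,\dots,u_r)$.

\begin{lemma}\label{finite}
The complex $H^*_S(K_\bullet)$ has finite dimensional total cohomology.
\end{lemma}

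\begin{proof}
It suffices to prove exactness after localizing at a prime $\mathfrak p\ne\mathfrak m$. Let $T\le S$ be the common kernel of the linear forms in $\mathfrak p$. It is nontrivial. If a subgroup $H$ does not contain $T$, then some linear form outside $\mathfrak p$ vanishes on $H$, so $H^*(H)_{\mathfrak p}=0$. Hence $H_S^*(K_j)_{\mathfrak p}=H_S^*(K_j^T)_{\mathfrak p}$.

A point of $K_j$ is fixed by $T$ exactly when a lift of it to $J_j$ is fixed by a finite subgroup $\tilde T$ that maps isomorphically to $T$. That subgroup is determined by the lift. Therefore
\[
H^*_S(K_j^T)=\bigoplus_{\tilde T}H^*_L(J_j^{\tilde T}),\qquad L=N_{G_1}(\tilde T),
\]
where $\tilde T$ runs over $G_1$-conjugacy classes. The components of $J_j^{\tilde T}$ are contractible, and they are indexed by the chains in $\mathcal S^{\tilde T}$. This poset is $L$-equivariantly contractible, by
\[
E\le\overline{E\tilde T}\ge\overline{\tilde T}.
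\]
So its augmented chain complex is split exact over $\Z L$. Applying $\operatorname{Ext}^*_{\Z L}(-,\Z/p)$ shows that $H^*_S(K_\bullet^T)$ is exact.
\end{proof}

A graded module $M$ has \emph{regularity at most $\Delta$} if its local cohomology $H^i_{\mathfrak m}(M)$ vanishes in degrees above $\Delta-i$, for every $i$.

\begin{fact}[{Symonds \cite[Theorem 0.1]{Sy}}]\label{sym}
If a finite group acts on a smooth manifold with finite dimensional mod $p$ homology, then the regularity of the equivariant mod $p$ cohomology is at most the dimension of the manifold.
\end{fact}

\begin{lemma}\label{reg}
Each $H^*_S(K_j)$ has regularity less than $4rn^2$.
\end{lemma}

\begin{proof}
Let $P$ be the stabilizer in $G_1$ of a point of $J_j$, and let $P_0\le V$ have the same image in $S$. The image of $\bar P$ in $GL_n(\F_\ell)$ consists of the maps that act on each $P$-isotypic summand as some element of $P$ does. So it depends only on the image of $P$, and it equals the image of $\bar P_0\le V$. Thus $\bar P\le G_1$. By Lemma \ref{closure}, $\bar P$ fixes the underlying point of $X$ and centralizes the chain. Hence $P=\bar P$.

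It follows that every isotropy group of $K_j$ is an intersection of some of the $h=r+(p-1)\binom r2$ hyperplanes that define $\mathcal P_r$. It is therefore the stabilizer of a vector in the sum $U$ of $h$ complex characters with these kernels.

Subdivide barycentrically twice. Then $K_j/S$ is a simplicial complex, and the vertices of $K_j$ are invariantly coloured with $2n$ colours, distinct on each simplex. Map the vertices of colour $i$ into the $i$th summand of $U^{2n}$, equivariantly and preserving stabilizers, and extend linearly. The resulting map is injective on each orbit. Combining it with a piecewise linear embedding of $K_j/S$ in $\mathbb R^{4n-1}$ embeds $K_j$ in a real representation of dimension $4n(h+1)-1$. This is less than $4rn^2$, since $h+1\le rn$. Apply Fact \ref{sym} to an invariant open regular neighbourhood.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}(2)]
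Let $t\ge4rn^2$. If the cohomology of a complex is $\mathfrak m$-torsion, then it is the abutment of a spectral sequence that starts from the local cohomology of the terms. By Lemmas \ref{finite} and \ref{reg}, the complex \eqref{webb} is therefore exact for $R=\Z/p$.

Apply the same argument to the complex $\cdots\to M\to M\to\cdots$, where $M=H^*_S(K_j)$ and the differential is $\beta$. Its cohomology is killed by the $u_i$, since they are Bocksteins. In degree $t$ it is built from the groups $H^i_{\mathfrak m}(M)^{t-i}$, which vanish. Hence $H^t_S(K_j;\Zp)$ is killed by $p$.

Write $C_t$ for \eqref{webb} with $R=\Zp$. We obtain short exact sequences of complexes
\[
0\to C_t\to H^t_G(J_\bullet;\Z/p)\to C_{t+1}\to0.
\]
They give $H^j(C_t)\cong H^{j-1}(C_{t+1})\cong H^{j-2}(C_{t+2})\cong\cdots=0$. So \eqref{webb} is exact for both coefficient rings.

Now filter the unaugmented complex by the rank $k$ of the largest member $E$ of a chain. The stabilizer of the chain lies between $C_G(E)$ and $N_G(E)$, and $N_G(E)/C_G(E)\le W_k$ has order prime to $p$. So the $k$th graded piece is
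\[
\bigl[\tilde C^{\bullet-1}(\mathcal P_k;\Z)\otimes H^t_G(Z_k;R)\bigr]^{W_k}.
\]
The poset $\mathcal P_k$ is the proper part of a geometric lattice of rank $k$. Its reduced cohomology is thus free and concentrated in degree $k-2$ \cite{F}. By Lemma \ref{det}, the cohomology of the $k$th graded piece is $M_k^t$, placed in degree $k-1$. Hence the unaugmented complex has the same cohomology as a complex $M_1^t\to\cdots\to M_r^t$. Finally, $H^t(G;R)=\hat H^t(G;R)$ in these degrees.
\end{proof}

\part{The $p$-rank two case}

\chapter{The cohomology of the strata}

In this part $r=2$. Since $3p-4<p(p-1)$, all of Part I applies.

For $s=2,3$, let $\sM_s$ be the following category. An object is a graph $F$ with $\chi(F)=3-m$, not necessarily connected, with a base vertex and labelled vertices $v_1,\dots,v_s$. These vertices may coincide, every component contains some $v_i$, and all other vertices have valence at least three. The morphisms are forest collapses followed by isomorphisms that preserve the basepoint and the labels.

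Define $\lambda_i:\sM_3\to\sE_2(m)$ by joining $v_i$ to the other two labelled vertices, numbering the new edges in either order. Define $\mu_i:\sM_2\to\sE_2(m)$ by attaching edge $1$ as a loop at $v_i$ and edge $2$ between $v_1$ and $v_2$.

\begin{defn}\label{defB}
Let $\cB$ be the relative cohomology of the map
\[
B\Sigma_p\times\sE_2(m)\to\sE_1(m+p-1)
\]
that replaces edge $2$ by $p$ parallel unnumbered edges, permuted by $\Sigma_p$. Let $\partial:A\otimes\cH\to\cB$ be its connecting homomorphism. Put
\[
\cT^{j+1}=\bigl[(\F_p^3/\text{diagonal})\otimes H^j(\sM_3)\bigr]^{\Sigma_3},\qquad\cO^j=H^j(\sM_2)^{\Sigma_2}.
\]
Let $\tau=(\lambda_1^*,\lambda_2^*,\lambda_3^*)$ on $\cH_+$ and $\tau=0$ on $\cH_-$. Let $\kappa=\mu_1^*+\mu_2^*$ on $\cH_-$ and $\kappa=0$ on $\cH_+$.
\end{defn}

We have $Y_2'=\emptyset$, and $H^*(Y_2)=\cH$ by Lemma \ref{thick}. The space $Y_1$ has two parts, according to whether the weight is $1$ or $2$.

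\begin{lemma}\label{w1}
The part of $H^*(Y_1,Y_1')$ of weight one is $\cB$, with trivial action of $W_1$. Summed over the classes of frames of weight one, $H^*_\Lambda(X^\alpha\cap X_{\ge2})$ is $A\otimes\cH$, and the connecting homomorphism is $\partial$.
\end{lemma}

\begin{proof}
By Lemma \ref{thick}, the spaces $B\Lambda$ make up $\sE_1(m+p-1)$, and $W_1$ acts trivially. A subgroup of rank two that contains the image of $\alpha$ has that image as a coordinate axis. So $\alpha$ extends to a frame of this subgroup, uniquely up to scaling the second coordinate. Applying Fact \ref{swan} cell by cell, as in Proposition \ref{strata}, gives
\[
\bigoplus H^*_\Lambda(X^\alpha\cap X_{\ge2})=[H^*(\Z/p)\otimes\cH]^{\F_p^\times}=A\otimes\cH.
\]
Forgetting the second coordinate of the frame is the map of Definition \ref{defB}.
\end{proof}

For weight two, let $\sC$ be the category of $\Z/p$-graphs of that weight without stems, with morphisms taken modulo $\Z/p$. It is a model for the corresponding part of $\mathcal Y_1$. The graph $\gamma$ has rank two and no separating edges, so it is a figure eight or a theta graph, based at a vertex or in an edge. Accordingly, the quotient of the moved part of $\Gamma$ has one of four types:
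\begin{itemize}
\item[I.] two edges;
\item[II.] a tripod;
\item[III.] a loop with two legs attached at its vertex;
\item[IV.] a bigon with one leg attached at each vertex.
\end{itemize}
The free ends are attached to the fixed graph $F$, and $\chi(F)=1-n+2p=3-m$.

Let $\sC_1$ consist of type I, and $\sC_2$ of types I and II. Both are closed under collapses. A subgroup of rank two that contains the given $\Z/p$ divides the moved part into two invariant open sets. So the locus with further $p$-symmetry is exactly $\sC_1$.

Define $\sD_1\subset\sD_2\subset\sD$ in the same way, using connected $\Z/p$-graphs whose fixed set is just two labelled points $v_1,v_2$. Gluing to $F$ gives a functor $\sD\times\sM_2\to\sC$.

\begin{lemma}\label{w2}
The part of $H^*(Y_1,Y_1')$ of weight two is
\[
H^*(\sC,\sC_1)=\cT\oplus(\Omega\otimes\cO),\qquad\Omega=H^2(\sD,\sD_1).
\]
The group $W_1=\F_p^\times$ acts trivially on $\cT$ and $\cO$. The space $\Omega$ is the sum of the characters that send $-1$ to $-1$, each occurring once.
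\end{lemma}

\begin{proof}
We use the cubical structure of \cite{HV}. A graph and an invariant forest with $i$ orbits of edges span an $i$-cube, whose faces come from omitting or collapsing an orbit. The cubes outside $\sC_1$ have stabilizers of order prime to $p$, so relative cohomology is calculated by invariant cubical cochains. By Lemma \ref{stems}, each cube is the product of a cube for $\gamma$ and a cube for $F$. Labelling the legs gives
\begin{align*}
C^*(\sC_2,\sC_1)&=[C^*(\text{cone on 3 points},\text{3 points})\otimes C^*(\sM_3)]^{\Sigma_3},\\
C^*(\sC,\sC_2)&=[C^*(\sD,\sD_2)\otimes C^*(\sM_2)]^{\Sigma_2}.
\end{align*}
The first complex has cohomology $\cT$. This is clear if $p>3$. If $p=3$, then $\chi(F)\ge2$, so the component of the basepoint contains a proper nonempty subset of the labels. Thus $\Sigma_3$ permutes the components of $\sM_3$ with stabilizers of order at most $2$, and again invariants commute with cohomology. The covering of a tripod is trivial, so $W_1$ acts trivially. In the same way, $H^*(\sD_2,\sD_1)$ lies in degree $1$ and has trivial action.

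We now calculate $H_*(\sD,\sD_2)$. For $\nu\in\Z/p$, let $\Gamma_\nu$ have moved vertices $P_i,Q_i$ ($i\in\Z/p$) and edges
\[
a_i:v_1\to P_i,\quad b_i:v_2\to Q_i,\quad c_i:P_i\to Q_{i+\nu},\quad d_i:P_i\to Q_{i-\nu}.
\]
The generator of $\Z/p$ adds $1$ to each index $i$. These are the objects of type IV. The only nonidentity isomorphisms among them are the maps $\Gamma_\nu\cong\Gamma_{-\nu}$ that exchange $c$ and $d$. The objects of type III are the graphs $\Gamma_\nu/c$, one for each pair $\pm\nu$. There is an isomorphism
\begin{equation}\label{psi}
\psi:\Gamma_\nu/c\to\Gamma_\nu/d,\qquad a_i\mapsto a_{i+\nu},\quad b_i\mapsto b_{i-\nu},\quad d_i\mapsto\bar c_{i-\nu},
\end{equation}
where the bar reverses an edge.

Filter the chains by type. The cubes with a given top graph form the augmented chain complex of the complex of forests in $\gamma$, shifted up by one. In type III the complex of forests is the two points $a,b$, which gives one class in degree $1$. In type IV it is the complete graph on $a,b,c,d$ without the edge $cd$. This gives two classes $z_c,z_d$ in degree $2$, the triangles $abc$ and $abd$. They are identified with each other when $\nu=0$.

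The boundary of $z_c$ in type III comes from collapsing $c$, and that of $z_d$ from collapsing $d$. By \eqref{psi} these are the same generator. So $H_*(\sD,\sD_2)$ lies in degree $2$. It is spanned by the classes $[\nu]=z_c-z_d$, subject only to $[-\nu]=-[\nu]$.

The group $W_1$ rescales $\nu$, which gives the stated characters. Exchanging $v_1$ and $v_2$ negates $\nu$ and reverses both triangles, so it fixes $[\nu]$. Hence $H^*(\sC,\sC_2)=\Omega\otimes\cO$. The action of $-1\in W_1$ splits the exact sequences of the triples $(\sC,\sC_2,\sC_1)$ and $(\sD,\sD_2,\sD_1)$.
\end{proof}

Let $\xi_1,\xi_2$ be the standard basis of $H^1(V_2)$, and let $\bar V$ be $V_2$ modulo its diagonal. Then $w=(\xi_1-\xi_2)/2$ generates $H^1(\bar V)$. Numbering the two edges of a graph of type I shows that
\[
H^*(\sC_1)=[H^*(\bar V)\otimes\cH]^{\Sigma_2}.
\]

\begin{lemma}\label{conn}
There is a nonzero $\eta\in\Omega$, on which $W_1$ acts as it does on $w$, such that the connecting homomorphism of $(\sC,\sC_1)$ is
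\[
1\otimes h\mapsto\tau h,\qquad w\otimes h\mapsto\eta\otimes\kappa h,\qquad H^{\ge2}(\bar V)\otimes\cH\to0.
\]
\end{lemma}

\begin{proof}
The component in $\cT$ is found by pulling back to $(\text{cone on 3 points})\times\sM_3$. On the $i$th end this map is $\lambda_i$, with trivial component in $B\bar V$. So it gives $\tau$ on $1\otimes\cH_+$ and zero on $H^{>0}(\bar V)\otimes\cH$.

The component in $\Omega\otimes\cO$ is found by pulling back to $\sD\times\sM_2$. As $\Omega$ lies in degree $2$, only the part of the pullback in $H^1(\sD_1)\otimes H^*(\sM_2)$ matters. The category $\sD_1$ has three isomorphism classes of objects. In one of them both orbits join $v_1$ to $v_2$. Its automorphism group is dihedral and contributes nothing to $H^1$. In the other two, one orbit consists of loops at $v_i$. The group is then $\bar V\times\Z/2$, and it contributes a copy $w_i$ of $w$, with the loops numbered first.

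So only the classes $w\otimes h$ contribute, and their relevant part is
\[
w_1\otimes\mu_1^*h+w_2\otimes\mu_2^*h.
\]
Exchanging $v_1$ and $v_2$ acts trivially on $\Omega$, so $w_1$ and $w_2$ have the same image $\eta\in\Omega$. It remains to show that $w_1$ does not extend to $\sD$.

Fix $\nu\ne0$. The graph $\Gamma_\nu/a$ has an involution $\iota$ that fixes the $b_i$ and exchanges $c_{i-\nu}$ with $d_{i+\nu}$. The graph $\Gamma_\nu/b$ has an involution $\iota'$ that fixes the $a_i$ and exchanges $c_i$ with $d_i$. Using the collapse maps out of $\Gamma_\nu$, regard $\psi,\iota,\iota'$ as elements of $\pi_1(\sD,\Gamma_\nu)$. Then $\iota\psi$ and $\iota'\psi$ are represented by the following automorphisms:
\begin{align*}
\text{on }\Gamma_\nu/ac:&\qquad d_i\mapsto\bar d_{i+\nu},\quad b_i\mapsto b_{i-\nu};\\
\text{on }\Gamma_\nu/bc:&\qquad d_i\mapsto\bar d_{i-\nu},\quad a_i\mapsto a_{i+\nu}.
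\end{align*}
The class $w_1$ takes the value $\nu$ on the first. It takes the value $0$ on the second, whose loops are at $v_2$. But a homomorphism $\pi_1\sD\to\Z/p$ kills involutions, so it has the same value on both. Hence $\eta\neq0$.
\end{proof}

We also need degree bounds. Suppose a graph $F$ has at most $s+1$ special vertices, at least one in each component, and all its other vertices have valence at least three. Counting valences shows that a nonempty forest in $F$ has at most $2s+1-2\chi(F)$ edges. Apply this to $\sM_2$, to $\sM_3$, and to the complements of the numbered edges in $\sE_1(m+p-1)$ and $\sE_2(m)$. It bounds the dimensions of the cubes that occur above. Since $m\le p-2$, we get
\begin{equation}\label{dims}
\cB^j=0\ \ (j\ge2q),\qquad\cT^j=\cO^j=0\ \ (j>q),\qquad\cH^j=0\ \ (j>q+1).
\end{equation}
The last bound holds for the cohomology of $Y_2$ with any coefficients.

\chapter{Cohomology of $Aut(F_n)$ for $2p-2\le n\le3p-4$}

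Write $\hat H^*(\Z/p)=\F_p[\xi,u^{\pm1}]/(\xi^2)$, with $\beta\xi=u$. Then $\hat A$ has a basis consisting of the elements $y^i=u^{i(p-1)}$ and $x_i=\xi u^{-1}y^i$, and $\beta x_i=y^i$.

\begin{proof}[Proof of Theorem \ref{B}]
Proposition \ref{strata} gives $\hat H_G^*(X_{\ge2})=\Pi$. The space $[\hat H^*(\Z/p)\otimes\Omega]^{W_1}$ has dimension one in degrees congruent to $0$ or $3$ mod $4$, and is zero otherwise. We identify it with $\hat H^*(D_{2p})$ in such a way that $a\in\hat A$ corresponds to $u^{-1}a\otimes\eta$. Lemmas \ref{w1} and \ref{w2} then give $\hat H^*_G(X_{\ge1},X_{\ge2})=\cL$. To prove the first statement we show that the connecting homomorphism is $\delta$. Signs that depend only on the bidegree in $\cL$ are absorbed into this identification.

The restriction of $\zeta_1$ to $H^*(V_2)\otimes\cH$ has the form $\zeta\otimes1$ plus a nilpotent element, where $\zeta$ is a nonzero polynomial. So for large $c$ the class $\zeta_1^{p^c}$ restricts to $\zeta^{p^c}\otimes1$. By \eqref{onto}, each element of $\Pi$ that lies in $\hat H^{<0}(V_2)\otimes\cH$ is divisible by every power of $\zeta_1$. Since $\zeta_1$ is nilpotent on $\cL$, these elements map to zero.

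The remaining classes come from ordinary equivariant cohomology. By naturality, we may restrict them to $X^\alpha\cap X_{\ge2}$ for each frame $\alpha$ of rank one, and then apply the connecting homomorphism for $C_G(\alpha)=\Z/p\times\Lambda$. This is the identity of $H^*(\Z/p)$ tensored with the connecting homomorphism for $\Lambda$. In weight one, Lemma \ref{w1} gives $a\otimes\partial(b\otimes h)$.

In weight two, $\Z/p$ is the diagonal of $V_2$, and the determinant of Lemma \ref{det} restricts to the sum of the coordinates. So in the decomposition $V_2=\Z/p\times\bar V$ we have $\xi_1=\xi+w$ and $\xi_2=\xi-w$. Modulo $H^{\ge2}(\bar V)$, both $u_1$ and $u_2$ become $u$. Substituting in the basis elements gives
\[
a\otimes b\equiv ab+w\,u^{-1}\{a,b\}.
\]
For example, $x_i\otimes x_j\equiv2wu^{-1}x_{i+j}$. Lemma \ref{conn} now gives the other two components of $\delta$. This proves the first statement.

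We turn to $\Zp$ coefficients. Write $\Pi_\Z$ and $\cL_\Z$ for the corresponding groups. In positive degrees, $H^*(\Sigma_p\times\Sigma_p;\Zp)$ has a basis consisting of the $y^i\otimes y^j$ with $i,j\ge0$ and the $\beta(x_i\otimes x_j)$ with $i,j\ge1$. Exchanging the factors transposes $i$ and $j$, with a minus sign in the second family. So the eigenspaces in degree $s>0$ have dimensions $\pi_s^\pm$. By duality the same holds for $s<0$.

By Proposition \ref{strata}, $\Pi^t_\Z\oplus\cL^t_\Z\cong f(t)(\Z/p)$ if $t<0$ or $t>q+1$. For $t<0$ the result now follows from Theorem \ref{A}(1).

Let $I=\hat A\otimes(\im\partial\oplus\im\tau\oplus\im\kappa)\subset\cL$. Clearly $\im\delta\subset I$. We claim that equality holds in degrees at least $5q-1$. Let $A'$ be the span of the $x_i$ and $y^i$ with $i\ge2$. By \eqref{dims}, $\partial(A'\otimes\cH)=0$. So for $a,b\in A'$, the symmetrization of $a\otimes b\otimes h$ maps to
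\[
2ab\otimes\tau h\quad(h\in\cH_+),\qquad2\{a,b\}\otimes\kappa h\quad(h\in\cH_-).
\]
The products span $A$ in degrees at least $4q-1$, and so do the brackets. By \eqref{dims} we obtain the last two summands of $I$ in the claimed range. For $a\in A'$ and any $b\in A$, the image of the symmetrization has first component $a\otimes\partial(b\otimes h)$. This supplies the first summand and proves the claim.

Let $t\ge5q$. By Proposition \ref{strata}, $\cL_\Z$ embeds in $\cL$. The group $\Pi_\Z^{t-1}$ is killed by $p$, so it reduces onto $\beta\Pi^{t-2}$. Hence the image of $\Pi_\Z^{t-1}$ in $\cL_\Z^t$ is $\beta I^{t-1}$. The complex $(\hat A,\beta)$ is exact. So $(I,\beta)$ is exact, and $\beta$ maps the span of the terms with first factor some $x_i$ isomorphically onto $\beta I$. Thus $\dim\beta I^{t-1}=\rho(t)$.

The long exact sequence now shows that $\hat H^t(G;\Zp)$ has length $f(t)-\rho(t)-\rho(t+1)$. Exactness of $(I,\beta)$ also gives $\cL^t_\Z\cap I^t=\beta I^{t-1}$. So reduction mod $p$ is injective on the cokernel of the connecting homomorphism, as well as on its kernel. It is then injective on $\hat H^t(G;\Zp)$, which is therefore killed by $p$.
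\end{proof}

\begin{remark}\label{integral}
The groups $\hat H^t(G;\Zp)$ with $0\le t<5q$ are obtained as follows. The cochain complex of $Y_2$ gives $\Pi_\Z$, by Proposition \ref{strata}. Since $\cL_\Z\subset\cL$, the connecting homomorphism is reduction mod $p$ followed by $\delta$. This determines the order of each group. The number $c_t$ of cyclic summands is determined by $c_{-1}=f(-1)$ and $c_t+c_{t+1}=\dim\hat H^t(G;\Z/p)$. The index of the torsion free subgroup $G_0$ has $p$-part $p^2$, so $p^2$ kills these groups. Their order and their number of summands therefore determine them.
\end{remark}

\part{Arbitrary $p$-rank}

\chapter{The growth of the Betti numbers}

We now allow any $n\ge p-1$. Let $\mathcal A$ be the set of elementary abelian $p$-subgroups of rank $r$ in $G$. Each of them is split, with all weights $1$.

\begin{lemma}\label{unique}
If $E,E'\in\mathcal A$ and $E$ normalizes $E'$, then $E=E'$.
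\end{lemma}

\begin{proof}
The group $E$ is generated by elements $g$ for which $g-1$ has rank $p-1$ on $H_1(F_n;\mathbb Q)$. Such a $g$ permutes the $r$ nontrivial $E'$-isotypic summands, each of dimension $p-1$. A cycle of length $p$ would force $g-1$ to have rank at least $(p-1)^2$. So $g$ preserves each summand, and it acts on $E'$ through $(\F_p^\times)^r$. As $g$ has order $p$, it centralizes $E'$. Thus $EE'$ is elementary abelian, and Proposition \ref{tame} gives $E=E'$.
\end{proof}

Recall that a module over a finite group has complexity at most $c$ if the terms of its minimal projective resolution have dimension $O(t^{c-1})$. Its cohomology then satisfies the same bound.

\begin{fact}[Alperin--Evens \cite{AE}]\label{ae}
For a finite group $K$, the complexity of a finitely generated $\F_pK$-module is the largest complexity of its restrictions to elementary abelian $p$-subgroups.
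\end{fact}

\begin{proof}[Proof of Theorem \ref{C}]
For large $t$ we may use ordinary cohomology. Consider the map $Z=\coprod_{E\in\mathcal A}X^E\to X$. Over a cell with stabilizer $K$, its fibre is the set $\mathcal A_K$ of members of $\mathcal A$ that lie in $K$.

If $\mathcal A_K$ is empty, then $\dim H^t(K)=O(t^{r-2})$. Otherwise let $M$ be the cokernel of $\F_p\to\F_p^{\mathcal A_K}$. By Lemma \ref{unique}, each $E\in\mathcal A_K$ has exactly one fixed point on $\mathcal A_K$. So $M$ restricts to a permutation module of $E$ with proper stabilizers, which has complexity at most $r-1$. By Fact \ref{ae}, $\dim H^t(K;M)=O(t^{r-2})$. There are finitely many orbits of cells, so
\[
\dim H^t(G)=\dim H^t_G(Z)+O(t^{r-2}).
\]

We have $Z=Z_r/W_r$. By Lemma \ref{thick} there is a spectral sequence
\[
H^*\bigl(\Sigma_r;A^{\otimes r}\otimes H^*(\sE_r(m))\bigr)\Rightarrow H^*_G(Z).
\]
An object of $\sE_r(m)$ has no automorphism of order $p$, since $G$ has $p$-rank $r$. So $H^*(\sE_r(m))$ is finite dimensional.

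Decompose $A^{\otimes r}$ according to multisets of basis elements of $A$. A multiset with multiplicities $n_1,\dots,n_l$ gives a module induced from $\prod\Sigma_{n_i}$, a group of $p$-rank $\sum\lfloor n_i/p\rfloor$. In total degree $t$, all multisets with these multiplicities together contribute $O(t^{c-1})$, where $c=\sum(1+\lfloor n_i/p\rfloor)$. Since $p\ge3$, we have $c\le r-1$ unless every $n_i=1$. The multisets without repetitions give free modules. Therefore
\[
\dim H^t_G(Z)=\frac1{r!}\dim\bigl(A^{\otimes r}\otimes H^*(\sE_r(m))\bigr)^t+O(t^{r-2}).
\]
The Poincar\'e series of $A^{\otimes r}$ is $(1+z^{q-1})^r/(1-z^q)^r$, and the formula follows.

If $m=0$, collapsing all unnumbered edges gives a terminal object in each component of $\sE_r(0)$. These objects are the rooted trees with $r$ numbered edges. By Cayley's formula there are $(r+1)^{r-1}$ of them.
\end{proof}

\appendix
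\chapter{On the case $n=2(p-1)$}

\begin{proof}[Proof of Corollary \ref{D}]
Here $m=0$ and $n=q$. The space $\sE_2(0)$ has three contractible components: one where both edges are at the root, and two where they form a path from the root. So $\cH$ lies in degree $0$, with $\dim\cH_+=2$ and $\dim\cH_-=1$. The space $\sM_3$ has three contractible components, permuted transitively, so $\cT=\cT^1=\Z/p$. The category $\sM_2$ is empty, so $\cO=0$.

The weight one part of $Y_1$ has $p+1$ components. Up to homotopy they are Jensen's spaces $Q_p^\omega$ and $\tilde Q_i\times Q_{p-1-i}$. These have dimension less than $n$, and their first cohomology vanishes \cite[Chapters 3--5]{J1}. After separating edges are collapsed, this part of $Y_1'$ consists of one point with $i=0$ and two points with $i=p-1$. Hence
\[
\dim\cB^0=p-1,\qquad\dim\cB^1=1,\qquad\dim\cB^j=b_j\quad(j\ge2).
\]
Evaluating $f(t)$ gives the table for $t<0$.

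Now let $t\ge0$. Since $\cB^j=0$ for $j\ge q$, the map $\partial$ vanishes on $A^{>0}\otimes\cH$. So $\im\delta\subset\hat A\otimes(\cB^1\oplus\cT^1)$, and $\Pi_\Z^t\to\cL_\Z^{t+1}$ can be nonzero only if $n$ divides $t$. In such a degree an element of $\Pi^t_\Z$ reduces to a pair $(\phi,\phi')$ of homogeneous polynomials in $y_1,y_2$, with $\phi$ symmetric. Its image in $2(\Z/p)$ is
\[
\bigl((\phi-\phi')(1,0),\ (\phi-\phi')(1,1)\bigr).
\]
This map is onto for $t>0$ and has rank one for $t=0$. The orders in the table follow.

It remains to settle the extensions. If $t>0$ and $t\equiv1\pmod n$, then $\Pi_\Z^t=0$. For all other $t>0$, the group $\cL^t_\Z$ meets $\im\delta$ trivially, so reduction mod $p$ is injective on $\hat H^t(G;\Zp)$. For $t=0$, the term $\cB^0$ comes from components of $X_{\ge1}/G$ that miss $X_{\ge2}/G$, so it is a direct summand. The other summand has index $p$ in $\Pi^0_\Z=\Z/p^2\oplus\Z/p^2$, so it is $\Z/p^2\oplus\Z/p$.
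\end{proof}

For $p=3$, Jensen showed that $b_2=b_3=0$ \cite[Appendix]{J1}. Corollary \ref{D} thus gives every group $\hat H^t(Aut(F_4);\Z_{(3)})$ explicitly. For example, $\hat H^{-3}=2(\Z/3)$ and $\hat H^{-4}=5(\Z/3)$.

\end{document}
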